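# Strong unique continuation for fractional powers of elliptic operators with Lipschitz coefficients and critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\nabla\cdot a\nabla$ have Lipschitz coefficients, and let $\gamma>0$ be a non-integer. We prove unique continuation for $L^\gamma+V$, both from a zero of infinite order and from a set of positive measure, for $V$ in the critical space $L^{n/2\gamma}_{\rm loc}$, $2\gamma<n$. In every dimension and for every such $\gamma$ we also allow Hardy potentials of arbitrary size. For correspondingly smooth $a$, we allow rough terms containing derivatives of every order below $2\gamma$. The main new tool is a Carleman estimate for the extension problem that loses no power of the large parameter.

## 1. Introduction

Let $n\ge1$, and let $a$ be a real, symmetric, bounded, uniformly elliptic and locally Lipschitz matrix on $\mathbb R^n$. Let $L^\gamma$, $\gamma\in(0,\infty)\setminus\mathbb N$, be the spectral power of $L=-\nabla\cdot a\nabla$. We call $u$ *flat* at $x_0$ if $\|u\|_{L^1(B_r(x_0))}=O(r^\infty)$, that is, $O(r^N)$ for every $N$.

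For second-order equations with potentials in $L^{n/2}$, $n\ge3$, flat solutions vanish identically. This is due to Jerison and Kenig [JK] for the Laplacian and to Koch and Tataru [KT] for Lipschitz coefficients. We prove the fractional counterpart of the latter result.

### Previous results

- For $0<\gamma<1$, Fall and Felli [FF] and Rüland [R] proved strong unique continuation under differentiability or pointwise assumptions on the potential. Variable coefficients were treated in [R] and by Yu [Yu]. Seo [Se] proved weak unique continuation for $a=I$ with critical potentials.
- García-Ferrero and Rüland [GR] treated $\gamma>1/4$ and $a\in C^{2\lfloor\gamma\rfloor,1}$. They allow derivatives up to order $\lfloor\gamma\rfloor$, with coefficients obeying pointwise Hardy bounds. For $\gamma\le1/2$ their potential must be small or subcritical.
- Prasad [P] recently proved strong unique continuation for $V\in L^{n/2\gamma}_{\rm loc}$ when $a=I$, $n\ge3$ and $0<\gamma<1$.
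- Unique continuation from sets of positive measure was proved for bounded potentials and $1/4\le\gamma<1$ by Ghosh, Rüland, Salo and Uhlmann [GRSU]; see [GR] for higher orders. The threshold $1/4$ persists in recent work on inverse problems [HL, UZ].

### The main theorem

Let $\Omega\subset\mathbb R^n$ be open, $u\in L^2(\mathbb R^n)$ and $f\in L^1_{\rm loc}(\Omega)$. We write $L^\gamma u=f$ in $\Omega$ if $\int u\,L^\gamma\phi=\int f\phi$ for all $\phi\in\bigcap_kD(L^k)$ with compact support in $\Omega$. Such $\phi$ are bounded. Functions may be complex valued.

**Theorem 1.** *Let $J$ be an integer with $0\le J<2\gamma$. If $J\ge2$, assume also that $a\in C^{J-1,1}_{\rm loc}(\Omega)$. Let $u\in L^2(\mathbb R^n)$ satisfy $L^\gamma u\in L^p_{\rm loc}(\Omega)$ and*
$$|L^\gamma u|\le\sum_{j=0}^JV_j|\nabla^ju|\quad\text{a.e. in }\Omega. \tag{1.1}$$
*Assume one of the following.*

**(A)** *$2\gamma<n$, $p=\frac{2n}{n+2\gamma}$, $V_0\in L^{n/2\gamma}_{\rm loc}+|x|^{-2\gamma}L^\infty$, and $V_j\in L^{q_j}_{\rm loc}$ with $q_j>\frac n{2\gamma-j}$ for $j\ge1$.*

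**(B)** *$p>1$, and $V_j\in L^{q_j}_{\rm loc}$ with $q_j>\max(1,\frac n{2\gamma-j})$ for all $j$.*

**(C)** *$p=2$, $V_j=C|x|^{j-2\gamma}$ for $j<\gamma$, and $V_j=C|x|^{j-2\gamma+\varepsilon}$ for $j>\gamma$, with any $C,\varepsilon>0$.*

*If $u$ is flat at a point of $\Omega$, or vanishes on a subset of $\Omega$ of positive measure, then $u=0$ in $\mathbb R^n$.*

Section 2 shows that $u\in W^{J,p}_{\rm loc}(\Omega)$, so (1.1) makes sense. Since $D(L^{\gamma/2})\subset L^{2n/(n-2\gamma)}$, case (A) covers all finite-energy solutions of $(L^\gamma+V)u=0$ with $V\in L^{n/2\gamma}_{\rm loc}$.

The theorem goes beyond the results above in four ways.

1. Critical Lebesgue potentials are allowed with variable coefficients, and for $J\le1$ Lipschitz regularity suffices at every order.
2. The perturbation may contain every derivative of order below $2\gamma$. For integer $\gamma$, the Carleman method stops at order $3\gamma/2$; see [CK].
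3. Hardy potentials of any size are allowed for every $\gamma$.
4. Unique continuation from measurable sets holds for all orders and for critical potentials.

Section 7 shows that the exponents $n/(2\gamma-j)$ cannot be lowered, and that "Lipschitz" cannot be replaced by "Hölder" when $n\ge3$. We do not treat the endpoints $q_j=n/(2\gamma-j)$ with $j\ge1$.

As a consequence, one measurement determines a critical potential in the fractional Calderón problem.

**Corollary 2.** *Let $V,V'\in L^q_{\rm loc}(\Omega)$, where $q>1$ and $q\ge n/2\gamma$. Let $u,u'\in D(L^{\gamma/2})$ solve $(L^\gamma+V)u=(L^\gamma+V')u'=0$ in $\Omega$, with $u\not\equiv0$. If $u=u'$ and $L^\gamma(u-u')=0$ on some nonempty open set, then $V=V'$ a.e. in $\Omega$.*

### Method

The proof has two stages, as in [H]. Section 4 improves flatness to decay like $\exp(-r^{-c})$ by comparing $L^{-\gamma}$ with the Taylor-subtracted Riesz potential of [Sa, JK], which is also used in [P]. Sections 5 and 6 rule out such decay by a Carleman weight that increases in the extension variable.

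Weights depending on that variable were suggested in [GR, Remark 1.1], and the favourable sign is familiar from [LR]. We use slightly different slopes on the two sides of the estimate. This removes the subelliptic loss, so the estimate can be iterated to any order.

## 2. Local estimates and flatness

Write $\gamma=m+s$, with $m$ an integer and $0<s<1$. Constants $C,c>0$ may depend on $u$ and the data, but not on the parameters $r,t,\sigma,\ell,\tau$.

### Normalisation

If $u$ vanishes on a set of positive measure, choose a density point of that set other than the Hardy singularity. Otherwise choose the point where $u$ is flat. After an affine change of variables, the chosen point is $0$, $a(0)=I$ and $\overline B_2\subset\Omega$. Put $f=1_{B_1}L^\gamma u$.

In case (B), decrease $p$ so that $p\le2$ and $p<\min q_j$. In all cases we then have, on $B_1$, a finite sum
$$|f|\le\sum|x|^{\varepsilon-\nu}U(x)|\nabla^ju|,\qquad \nu=2\gamma-j-\frac nq\ge0. \tag{2.1}$$
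Each term has its own $j\le J$, $q\in(p,\infty]$, $\varepsilon\ge0$ and $U\in L^q(B_1)$. For each term put $1/p_*=1/p-1/q$. Terms with $\varepsilon=0$ are of three types:

- (i) $j=0$ and $q=n/2\gamma$, in case (A);
- (ii) $j=0$ and $q=\infty$, in case (A);
- (iii) $j<\gamma$, $q=\infty$ and $p=2$.

At a density point we may take $\varepsilon=\nu$ in every term. Every term has $\nu>0$ or $q<\infty$, so
$$\ell^\nu\|U\|_{L^q(B_r)}\to0\quad\text{as }\ell,r\to0. \tag{2.2}$$

### Kernel bounds

We use two standard facts. First, $\cos(t\sqrt L)$ enlarges supports by at most $C|t|$. Second, the heat kernel satisfies
$$|\nabla_x^jp_t(x,z)|\le C\min(t,1)^{-j/2}t^{-n/2}e^{-c|x-z|^2/t}. \tag{2.3}$$
For $j=0$ this holds for all $x$ [A]. For $x\in B_1$ and $j\le\max(J,1)$ it follows by interior Schauder estimates.

Fix $\theta\in(m/\gamma,1)$. The next lemma uses the finite propagation method of [CGT].

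**Lemma 3.** *Let $F$ be an even Schwartz function and $F_\sigma=F(\sigma\sqrt L)$. There is a rapidly decreasing $\Psi$ such that, for $x\in B_{1/2}$, $0<\sigma\le1$ and $j\le\max(J,1)$,*
$$|\nabla^jF_\sigma u(x)|\le\sigma^{-n-j}\int\Psi\Big(\frac{|x-z|}\sigma\Big)|u(z)|\,dz,$$
$$|\nabla^jF_\sigma L^\gamma u(x)|\le\sigma^{-n-j}\int\Psi\Big(\frac{|x-z|}\sigma\Big)|f(z)|\,dz+\Psi(1/\sigma).$$
*For $F(\lambda)=e^{-\lambda^2}$ one can take $\Psi(d)=Ce^{-cd^2}$. For compactly supported $F$ of Gevrey order $1/\theta$ one can take $\Psi(d)=Ce^{-cd^\theta}$.*

*Proof.* Write $F_\sigma=Q\tilde F_\sigma Q$, where $Q=(1+\sigma^2L)^{-M}$ and $\tilde F=(1+\lambda^2)^{2M}F$. For large $M$, (2.3) gives $|\nabla_x^jQ(x,z)|\le C\sigma^{-n-j}e^{-cd}$, where $d=|x-z|/\sigma$.

The kernel of $\nabla^jF_\sigma$ is $\langle\tilde F_\sigma Q(\cdot,z),\nabla_x^jQ(x,\cdot)\rangle$. Truncate the two $Q$-kernels to the balls of radius $|x-z|/3$ about $z$ and $x$, and write $\tilde F_\sigma$ as a superposition of the operators $\cos(t\sigma\sqrt L)$. Finite propagation bounds the kernel by
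$$C\sigma^{-n-j}\big(e^{-cd}+\Psi_0(d)\big),\qquad\Psi_0(d)=\sum_{i\le C}\int_{|t|\ge cd}|\hat F^{(i)}(t)|\,dt.$$
For the Gaussian, use (2.3) instead.

It remains to bound $\nabla^jF_\sigma(L^\gamma u-f)$. Split $F=F^1+F^2$ with $\hat F^1(t)=\hat F(t)\eta(\sigma t)$, where $\eta$ is an even bump function with small support, equal to $1$ near $0$. For $\phi\in C_c^\infty(B_{3/4})$, the function $F^1_\sigma\phi$ is a test function supported in $B_1$. So $F^1$ contributes nothing on $B_{3/4}$.

The operator $(1+L)^{-M}$ maps $L^1$ to $L^2$ and $L^2$ to $C^j(B_1)$. So $F^2$ contributes at most
$$C\sup_\lambda(1+\lambda^2)^{2M+\gamma}|F^2(\sigma\lambda)|\le C\sigma^{-C}\Psi_0(1/\sigma).$$
In each case $\Psi_0$ has the required decay. ∎

Put
$$G_\sigma(x)=\sigma^{-n}e^{-c|x/\sigma|^2},\quad E_\sigma(x)=\sigma^{-n}e^{-c|x/\sigma|^\theta},\quad I^\alpha_\ell g=\int_0^\ell\sigma^\alpha E_\sigma*|g|\,\frac{d\sigma}\sigma,$$
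where $c$ may decrease from line to line. The Hardy–Littlewood–Sobolev inequality (if $q<\infty$) or the maximal theorem (if $q=\infty$) gives
$$\Big\|\sup_{\ell>0}\ell^{-\nu}I_\ell^{2\gamma-j}g\Big\|_{p_*}\le C\|g\|_p. \tag{2.4}$$

Let $\chi$ be an even Gevrey cutoff equal to $1$ near $0$, and let $\chi_1(\lambda)=-\lambda\chi'(\lambda)|\lambda|^{-2\gamma}$. Then
$$u=\chi(\ell\sqrt L)u+\int_0^\ell\sigma^{2\gamma}\chi_1(\sigma\sqrt L)L^\gamma u\,\frac{d\sigma}\sigma.$$
By Lemma 3, $u\in W^{J,p}(B_{1/2})$. Moreover, for $j\le J$, a.e. $x\in B_{1/2}$ and all $\ell\le1$,
$$|\nabla^ju|\le C\ell^{-j}E_\ell*|u|+CI^{2\gamma-j}_\ell f+Ce^{-c\ell^{-\theta}}. \tag{2.5}$$

**Lemma 4.** *Under either vanishing hypothesis, $\|u\|_{L^1(B_r)}+\|f\|_{L^p(B_r)}=O(r^\infty)$.*

*Proof.* Suppose first that $u$ is flat. Use (2.5) on $B_r$ with $\ell=|x|^2$. Every contribution is $O(|x|^\infty)$ except that of $f1_{B_{2r}}$. Since $|x|^{-\nu}\le r^\nu\ell^{-\nu}$, (2.1), (2.2) and (2.4) give
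$$\|f\|_{L^p(B_r)}\le o(1)\|f\|_{L^p(B_{2r})}+O(r^\infty).$$
Iteration proves the claim.

At a density point we adapt an argument of [FG]. Fix a large $N$ and set
$$S(r)=r^{-n}\|u\|_{L^1(B_r)}+r^{2\gamma-n/p}\|f\|_{L^p(B_r)},\qquad S^*(r)=1+\sup_{\rho\ge r}\rho^{-N}S(\rho).$$
Use (2.5) with $\ell=r$, split $u$ and $f$ dyadically, and apply (2.4) to $f1_{B_{2r}}$. This gives
$$r^{j-n/p_*}\|\nabla^ju\|_{L^{p_*}(B_r)}+r^{-n/p}\|u\|_{L^p(B_r)}\le C_Nr^NS^*(r).$$
Apply Hölder's inequality to (2.1), and to $u$ on the set $\{u\ne0\}\cap B_r$, which has measure $o(r^n)$. We obtain $S(r)\le o(1)r^NS^*(r)$. Hence $S^*$ stays bounded as $r\to0$. ∎

## 3. The extension

We use the heat semigroup form of the Caffarelli–Silvestre extension [CS, ST, Ya, GR]. Write $X=(x,y)\in\mathbb R^{n+1}$, identify $x$ with $(x,0)$, and let $\mathbb B_r$ be the ball in $\mathbb R^{n+1}$. Put
$$b=1-2s,\qquad D=n+1+b,\qquad d\mu=|y|^b\,dX,\qquad A=\operatorname{diag}(a,1),$$
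$$\operatorname{div}_\mu Y=|y|^{-b}\nabla\cdot(|y|^bY),\qquad P=\operatorname{div}_\mu A\nabla,\qquad\Delta_b=\operatorname{div}_\mu\nabla.$$
Define
$$h(t)=L^\gamma e^{-tL}u,\qquad\omega(t,y)=t^{s-1}e^{-y^2/4t},\qquad H=\omega h.$$
Then $\partial_tH=PH$, and $c_s=\int\omega|y|^b\,dy$ does not depend on $t$. By Lemma 3,
$$|\nabla^jh(t)|\le Ct^{-j/2}G_{\sqrt t}*|f|+Ce^{-c/t}\quad\text{on }B_{1/2},\ t\le1. \tag{3.1}$$
For $t\ge1$, (2.3) gives $|h|+|\nabla h|\le Ct^{-\gamma-n/4}$ on $B_1$.

For $0\le k\le m$ set
$$W_k=\int_0^\infty t^kH\,dt,\qquad W_k^\ell=\int_{\ell^2}^\infty t^kH\,dt.$$
By the spectral theorem, $W_m(\cdot,y)\to\Gamma(\gamma)u$ in $L^2$ as $y\to0$. Also $W^\ell_k$ is a smooth even function of $y$ with values in $D(L)\subset H^2_{\rm loc}$, and
$$-PW_k^\ell=kW^\ell_{k-1}+\ell^{2k}H(\ell^2),\qquad\|W_k^\ell(\cdot,y)\|_2\le C\ell^{2(k-m)}\|u\|_2. \tag{3.2}$$

As $\ell\to0$, (3.1) shows that $W^\ell_k\to W_k$ in $W^{1,1}(\mathbb B_{1/2},\mu)$. The proof of Lemma 3 shows that $h(\ell^2)\to f$ in $L^1(B_{1/2})$. Therefore, for $\phi\in C_c^\infty(\mathbb B_{1/2})$,
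$$\int A\nabla W_k\cdot\nabla\phi\,d\mu=k\int W_{k-1}\phi\,d\mu+\delta_{k0}\,c_s\int f\,\phi(\cdot,0)\,dx. \tag{3.3}$$

Flatness passes to the extension. There is $C$ such that, for every $N$,
$$|W_k(X)|\le C_N|y|^{-C}|X|^N\quad\text{on }\mathbb B_{1/2}. \tag{3.4}$$
Indeed, $W_k(\cdot,y)=c|y|^{2(k-m)}\Xi(|y|\sqrt L)u$, where $\Xi(\lambda)=\lambda^{2(m-k)}\lambda^{k+s}\mathrm K_{k+s}(\lambda)$ and $\mathrm K$ is the modified Bessel function. Since $k+s$ is not an integer, $\Xi=F^0+\lambda^{2\gamma}F^1$ with $F^0,F^1$ even and entire. Replacing these by $\chi F^0+(1-\chi)\Xi(|\cdot|)$ and $\chi F^1$ makes them Schwartz. Now (3.4) follows from Lemma 3 with $\sigma=|y|$ and Lemma 4.

We measure the size of the solution by
$$M(r)=\|f\|_{L^p(B_r)}+\sum_{k=0}^m\|W_k\|_{L^1(\mathbb B_r,\mu)},\qquad 0<r\le\tfrac12.$$

## 4. From flatness to exponential decay

**Proposition 5.** *There is $c>0$ such that $M(r)\le C\exp(-r^{-c})$.*

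In this section $N$ is a large integer, $\tau=N-\frac12$ and $\tau_k=\tau-2(m-k)$. Put
$$\|g\|_{p,\tau}=\big\||x|^{-\tau}g\big\|_{L^p(dx/|x|^n)},\qquad\mathcal A=\|f\|_{p,\tau-2\gamma}.$$
By Lemma 4, $\mathcal A<\infty$. The symbol $\mathcal B$ denotes a quantity $\tau^C\mathcal A+\tau^{C\tau}$, with $C$ independent of $\tau$. Fix $\kappa$ with $\max(0,1-2s)<\kappa<1-s$.

### 4.1. The extension is controlled by $f$

**Lemma 6.** *For $r\le1/2$,*
$$\int_{\mathbb B_r}\big(|W_k|+|X||\nabla W_k|\big)\Big(\frac{|X|}{|y|}\Big)^\kappa d\mu\le\mathcal B\,r^{\tau_k+D-1/4}.$$

*Proof.* Let $\sqrt t\le2r/\tau$ and $j\le1$. Then
$$\|\nabla^jh(t)\|_{L^1(B_r)}+t^{n/2}\|\nabla^jh(t)\|_{L^\infty(B_r)}\le Ct^{-j/2}(\mathcal A+1)r^{\tau-2\gamma+n}. \tag{4.1}$$
To see this, put $\xi=(|z|/r-1)_+$. By (3.1), the left side is at most $Ct^{-j/2}\int e^{-c\tau^2\xi^2}|f|\,dz+Ce^{-c\tau^2/r^2}$. Now use Hölder's inequality and $(|z|/r)^{\tau-2\gamma+n/p}\le e^{2\tau\xi}$.

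*Smoothing.* Let $\Theta(t,X)=\Theta_0(\tau^2t/|X|^2)$, where $\Theta_0$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[4,\infty)$. Put $\tilde W_k=\int\Theta\,t^kH\,dt$.

We have $\int(\omega+\sqrt t\,|\partial_y\omega|)|y|^{b-\kappa}dy=Ct^{-\kappa/2}$. So by (4.1), the contribution of $W_k-\tilde W_k$ on $\mathbb B_r\setminus\mathbb B_{r/2}$ is at most
$$C(\mathcal A+1)r^{\tau-2\gamma+n}\int_0^{r^2}t^k(r/\sqrt t)^{1+\kappa}dt\le\mathcal Br^{\tau_k+D}.$$
These bounds sum over dyadic shells, so it remains to treat $\tilde W_k$.

Integration by parts in $t$ gives
$$P\tilde W_k+k\tilde W_{k-1}=\int t^k\big((P\Theta-\partial_t\Theta)H+2A\nabla\Theta\cdot\nabla H\big)dt.$$
The integrand is supported where $\sqrt t\sim|X|/\tau$. Hence, by (4.1),
$$|P\tilde W_k+k\tilde W_{k-1}|\le\mathcal B|X|^{\tau_k-2}. \tag{4.2}$$

*Flatness for fixed $\tau$.* By (3.1) and Lemma 4, the left side of (4.2) is $O(|X|^\infty)$, and (3.4) holds for $W_k-\tilde W_k$. Thus (3.4) holds for $\tilde W_k$. We also have the crude bound $|\tilde W_k|+|\nabla\tilde W_k|\le(\tau/|X|)^C$. A weighted geometric mean of the two bounds shows that $\|\tilde W_k\|_{L^2(\mathbb B_r,\mu)}=O(r^\infty)$. Caccioppoli's inequality gives the same for $\nabla\tilde W_k$.

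*An $L^2$ estimate.* Write $[w]_\sigma^2=\int|X|^{-2\sigma-D}|w|^2d\mu$, and let $\sigma\in\mathbb Z+\frac14$ be large. If $w$ is even in $y$ and $\Delta_bw=g+\operatorname{div}_\mu Y$, then
$$\sigma[w]_\sigma+[\nabla w]_{\sigma-1}\le C[g]_{\sigma-2}+C\sigma[Y]_{\sigma-1}, \tag{4.3}$$
provided the left side is finite.

To prove this, put $|X|=e^t$. Then $|X|^2\Delta_b=\partial_t^2+(D-2)\partial_t-\Lambda$, where $\Lambda$ is self-adjoint on the weighted sphere. For a homogeneous polynomial $Q$ of degree $l$, even in $y$, we have $\Lambda Q=l(l+D-2)Q-\Delta_bQ$ on the sphere. Such polynomials span a dense subspace of the even functions. Hence $\Lambda$ has an eigenbasis there, with eigenvalues of the form $l(l+D-2)$.

After conjugation by $e^{\sigma t}$ and Fourier transformation in $t$, the operator has symbol
$$(\sigma+i\xi-l)(\sigma+i\xi+l+D-2).$$
Its modulus is at least $c\sigma^{-1}(\sigma^2+\xi^2+l^2)$. Plancherel's theorem gives (4.3).

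*Conclusion.* Take $w=\zeta\tilde W_k$, where the radial cutoff $\zeta$ equals $1$ on $\mathbb B_{c_0/\tau}$ and is supported in $\mathbb B_{2c_0/\tau}$. Apply (4.3) with $\sigma=\tau_k-\frac14$, $g=Pw$ and $Y=(I-A)\nabla w$. Since $|I-A|\le C|X|$, the last term is absorbed when $c_0$ is small. By the crude bound, derivatives of $\zeta$ contribute at most $\tau^{C\tau}$. By (4.2) and induction on $k$,
$$[w]_\sigma+[\nabla w]_{\sigma-1}\le\mathcal B.$$
Since $b-2\kappa>-1$, Cauchy–Schwarz gives the lemma for $r\le c_0/\tau$. For larger $r$, the left side of the lemma is bounded by a constant, and the term $\tau^{C\tau}$ suffices. ∎

### 4.2. Comparison with the Riesz potential

Let $\mathcal R$ subtract from a function of $z\in\mathbb R^n$ its Taylor polynomial of degree $N-1$ at $0$. Define
$$T_\alpha g(z)=\frac1{\Gamma(\alpha)}\int_{\mathbb R^n}\int_0^\infty\frac{t^{\alpha-1}}{(4\pi t)^{n/2}}\,\mathcal R\big[e^{-|x-z|^2/4t}\big]\,dt\;g(x)\,dx,\qquad T=T_\gamma.$$
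Let $K_d(X)=|X|^d$, multiplied by $\log|X|$ if $d\in\{0,2,4,\dots\}$. For $d<N$,
$$\int_0^\infty t^{d/2-1}\mathcal R\big[e^{-|X-z|^2/4t}\big]dt=c_d\,\mathcal R[K_d(X-z)]. \tag{4.4}$$
This is immediate for $d<0$, and follows in general by analytic continuation.

Fix $d$ and $j\in\{0,1\}$ with $d-j>-n-\kappa$. For $|\tau'-\tau|\le\frac14$ we claim that
$$\|\mathcal R\nabla^jK_d(X-\cdot)\|_{1,\tau'}\le\tau^C|X|^{d-j-\tau'}(|X|/|y|)^\kappa, \tag{4.5}$$
and that the last factor can be omitted if $d-j>-n$.

The remainder is homogeneous in $(X,z)$, so assume $|X|=1$. For a unit vector $z$ we have $|X-\rho z|^2=(1-\rho e^{i\vartheta})(1-\rho e^{-i\vartheta})$. Cauchy's estimate on $|\rho|=1-1/(l+2)$ therefore bounds the Taylor term of degree $l$ by $C(1+l)^C|z|^l$. So the remainder is at most $N^C|z|^N$ for $|z|\le1-1/N$, and at most $|\nabla^jK_d(X-z)|+N^C|z|^{N-1}$ otherwise. Integrating, and using $|X-z|\ge|y|$ near the singularity, proves (4.5).

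In particular,
$$\|Tg\|_{1,\tau'}\le\tau^C\|g\|_{1,\tau'-2\gamma}\qquad(|\tau'-\tau|\le\tfrac14). \tag{4.6}$$

Now fix a radial cutoff $\zeta\in C_c^\infty(\mathbb B_{1/2})$ equal to $1$ on $\mathbb B_{1/4}$.

**Lemma 7.** *We have $u=T(\zeta f)+v$ on $\mathbb R^n$, with $\|v\|_{1,\tau+1/4}\le\mathcal B$.*

*Proof.* Let $\mathcal G_t(X)=t^{-D/2}e^{-|X|^2/4t}$, so that $\partial_t\mathcal G=\Delta_b\mathcal G$. Put $w_k(t,z)=\int\mathcal G_t(X-z)\,\zeta W_k\,d\mu$. By (3.3), $\partial_tw_k=-kw_{k-1}-S_k$, where
$$S_k=\delta_{k0}c_s\int\mathcal G_t(x-z)\,\zeta f\,dx+\int\big(\mathcal G_t(X-z)g_k+\nabla\mathcal G_t(X-z)\cdot Y_k\big)d\mu,$$
$$g_k=-A\nabla W_k\cdot\nabla\zeta,\qquad Y_k=\zeta(I-A)\nabla W_k+W_k\nabla\zeta.$$
Consequently
$$\partial_t\sum_k\binom mkt^{m-k}w_k=-\sum_k\binom mkt^{m-k}S_k. \tag{4.7}$$

We integrate (4.7) over $0<t<\infty$, in $L^1_{\rm loc}(dz)$ modulo polynomials of degree below $N$. The endpoints behave as follows.

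- As $t\to0$, $w_m\to c_1\zeta u$, where $c_1=(4\pi)^{n/2}c_s\Gamma(\gamma)$. For $k<m$, $\|t^{m-k}w_k\|_1\le Ct^s\to0$.
- The $S_k$ are integrable at $t=0$. This follows from Lemma 6, because $\int|\nabla\mathcal G_t(X-z)|\,dz\le Ct^{s-3/2+\kappa/2}|y|^{-\kappa}$ and $\kappa>1-2s$.
- Their Taylor coefficients are bounded in $t$. Indeed, $|\nabla^l\mathcal G_t(X)|\le C_l|X|^{-D-l}$, and $f,g_k,Y_k$ vanish to infinite order by Lemmas 4 and 6.
- As $t\to\infty$, all Taylor remainders are $O(t^{-N/2})$, locally uniformly.

The term containing $f$ gives $c_1T(\zeta f)$. Hence $\zeta u=T(\zeta f)+v_0+Q$, where $Q$ is a polynomial of degree below $N$. Here $v_0$ is a linear combination of integrals of $g_k$ and $Y_k$ against the kernels (4.4) and their gradients, with $d=2(m-k+1)-D$. Note that $d-1\ge1-D>-n-\kappa$.

Since $|I-A|\le C|X|$,
$$|X|^2|g_k|+|X||Y_k|\le C|X|\big(|W_k|+|X||\nabla W_k|\big).$$
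By (4.5) and Lemma 6, the shell $|X|\sim r$ contributes at most $\mathcal Br^{1/2}$ to $\|v_0\|_{1,\tau+1/4}$. So this norm is at most $\mathcal B$.

The functions $\zeta u$, $T(\zeta f)$ and $v_0$ are all integrable against $|z|^{-\tau-n}$ near $0$. Since $\deg Q<\tau$, this forces $Q=0$. Finally, $\|(1-\zeta)u\|_{1,\tau+1/4}\le C^\tau$. Take $v=v_0+(1-\zeta)u$. ∎

### 4.3. Sharp bounds for $T$

The next lemma follows the interpolation method of Jerison, Kenig and Stein [JK]. We include a proof covering all dimensions and orders.

**Lemma 8.** *We have $\|Tg\|_{2,\tau}\le C\tau^{-\gamma}\|g\|_{2,\tau-2\gamma}$. If $2\gamma<n$ and $p=2n/(n+2\gamma)$, then*
$$\|Tg\|_{p',\tau}+\Big(\frac\tau{\log\tau}\Big)^{2\gamma/n}\|Tg\|_{p,\tau}\le C\|g\|_{p,\tau-2\gamma}.$$

*Proof.* Consider $\mathcal T_\alpha=|\cdot|^{-\tau}T_\alpha|\cdot|^{\tau-2\alpha}$, with the measure $dx/|x|^n$. Its kernel is $c(\alpha)\rho^{-\tau}\mathcal R\phi(\rho)$, where $\rho=|z|/|x|$, $\vartheta$ is the angle between $x$ and $z$, and
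$$\phi(\rho)=(1-2\rho\cos\vartheta+\rho^2)^{\alpha-n/2},\qquad c(\alpha)=\frac{\Gamma(n/2-\alpha)}{4^\alpha\pi^{n/2}\Gamma(\alpha)}.$$
At the poles of $c(\alpha)$ the kernel is defined by continuity.

*The $L^2$ bound.* Let $Y$ be a spherical harmonic of degree $l$. For $0<\operatorname{Re}\alpha<n/2$ and $2\operatorname{Re}\alpha-n<\operatorname{Re}w<0$, the Riesz potential of order $2\alpha$ maps $|x|^{w-2\alpha}Y(x/|x|)$ to $\mathfrak m_\alpha(w,l)|x|^wY(x/|x|)$, with the classical multiplier
$$\mathfrak m_\alpha(w,l)=4^{-\alpha}\frac{\Gamma(\frac{l-w}2)\,\Gamma(\frac{l+w+n}2-\alpha)}{\Gamma(\frac{l-w}2+\alpha)\,\Gamma(\frac{l+w+n}2)}. \tag{4.8}$$
This is a Mellin transform in $\rho$. Subtracting the Taylor polynomial continues it to $N-1<\operatorname{Re}w<N$. Thus $\mathcal T_\alpha$ is diagonal, with multipliers $\mathfrak m_\alpha(\tau+i\xi,l)$. By analyticity this holds for $0<\operatorname{Re}\alpha\le\max(\gamma,n/2)$. We use it as the definition when $\operatorname{Re}\alpha=0$.

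The number $(l-\tau)/2$ is at distance $1/4$ from $\mathbb Z$. Stirling's formula and the reflection formula therefore give
$$|\mathfrak m_\alpha(\tau+i\xi,l)|\le Ce^{C|\operatorname{Im}\alpha|}\tau^{-\operatorname{Re}\alpha}.$$
This proves the first assertion.

*The line $\operatorname{Re}\alpha=n/2$.* Here $\phi=\sum\phi_l\rho^l$ extends holomorphically to the complement of the rays $e^{\pm i\vartheta}[1,\infty)$. There it is bounded by $\Lambda_\alpha=Ce^{C|\operatorname{Im}\alpha|}$. Moving Cauchy's integral onto the rays gives $|\phi_l|\le C\Lambda_\alpha/l$ for $l\ge1$.

Comparing $\sum_{l\le k}\phi_l$ with $\phi(1-1/k)$ shows that all partial sums are $O(\Lambda_\alpha)$. Abel summation then gives $|\mathcal R\phi|\le C\Lambda_\alpha\min(\rho^N,\rho^{N-1})$. So $\rho^{-\tau}\mathcal R\phi$ is $O(\Lambda_\alpha)$. Termwise integration over $\rho<1$ and $\rho>1$ also gives
$$\int_0^\infty\rho^{-\tau}|\mathcal R\phi|\frac{d\rho}\rho\le C\Lambda_\alpha\Big(\frac1\tau+\sum_{l\ge1}\frac1{l\,|l-\tau|}\Big)\le C\Lambda_\alpha\frac{\log\tau}\tau.$$

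On this line, up to factors $Ce^{C|\operatorname{Im}\alpha|}$, the operator $(n/2-\alpha)\mathcal T_\alpha$ therefore has norm at most $1$ from $L^1$ to $L^\infty$, and at most $\tau^{-1}\log\tau$ on $L^1$. Stein interpolation with the $L^2$ bound on $\operatorname{Re}\alpha=0$ proves the second assertion. ∎

### 4.4. Proof of Proposition 5

Let $R=\tau^{-K}$, with $K$ a large constant. We use (2.5) on $B_R$ with $\ell=\delta|x|$ and $\delta=c_2\tau^{-1/\theta}$. Since $\log(1+t)\le t^\theta/\theta$, for small $c_2$ we have
$$|x|^{-\tau'}E_\sigma(x-z)\le E'_\sigma(x-z)|z|^{-\tau'}\qquad(\sigma\le\ell,\ 0\le\tau'\le2\tau), \tag{4.9}$$
where $E'$ is $E$ with $c$ halved. Similarly $e^{-c\ell^{-\theta}}\le|x|^{2\tau}$.

By Hölder's inequality, each term of (2.1) contributes to $\|1_{B_R}f\|_{p,\tau-2\gamma}$ at most
$$\|U\|_{L^q(B_R)}\,\big\|1_{B_R}|x|^\varepsilon\nabla^ju\big\|_{p_*,\tau-j}.$$
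Insert (2.5) and the decomposition $u=T(\zeta f)+v$. The last term of (2.5) contributes $O(1)$. As $\tau\to\infty$, the others are bounded as follows.

- By (4.9), (2.4) and (2.2), the term $I_\ell^{2\gamma-j}f$ contributes at most $C\delta^\nu\|U\|_{L^q(B_R)}\mathcal A=o(1)\mathcal A$.
- By (4.9), $E_\ell*|v|\le C\delta^{-n}|x|^{\tau+1/4}\|v\|_{1,\tau+1/4}$. So $v$ contributes at most $R^{1/4}\mathcal B$.
- If $\varepsilon>0$, treat $T(\zeta f)$ like $v$, using (4.6) with $\tau'=\tau-\min(\varepsilon/2,1/4)$. It contributes at most $R^{\varepsilon/2}\tau^C\mathcal A$.
- If $\varepsilon=0$, then by (4.9) and the maximal theorem, $T(\zeta f)$ contributes at most
$$C\delta^{-j}\|U\|_{L^q(B_R)}\|T(\zeta f)\|_{p_*,\tau}.$$
By Lemma 8 this is $o(1)\mathcal A$. The small factor is $\|U\|_{L^q(B_R)}$ for type (i), $(\tau^{-1}\log\tau)^{2\gamma/n}$ for type (ii), and $\tau^{j/\theta-\gamma}$ for type (iii).

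The exponents $C$ above do not depend on $K$. The part of $\mathcal A$ outside $B_R$ is at most $CR^{-2\tau}$. Fixing $K$ large, we get $\mathcal A\le\frac12\mathcal A+\tau^{C\tau}$ for all large $\tau$. Hence $\mathcal A\le\tau^{C\tau}$.

By Lemma 6, $M(r)\le(\tau^Cr^{1/2})^\tau$. Choosing $\tau\sim r^{-1/(4C)}$ proves the proposition. ∎

## 5. A Carleman estimate without loss

For $\beta>0$ define the bounded Lipschitz function
$$\varphi(X)=2\big(\max(|X|,\tfrac18)^{-\beta}-1\big).$$

**Proposition 9.** *There is $\delta_*=\delta_*(n,b,\beta)>0$ with the following property. Suppose $\|a-I\|_{W^{1,\infty}(B_8)}\le\delta_*$ and $0\le\delta'<\delta\le\delta_*$. Let $w$ be a smooth even function of $y$ with values in $H^2(\mathbb R^n)$, compactly supported in $\{1/8<|X|<8\}$. Then, for $\tau\ge C$,*
$$\tau^2\big\|e^{\tau(\varphi+\delta'|y|)}w\big\|_{L^2(\mu)}\le C\big\|e^{\tau(\varphi+\delta|y|)}Pw\big\|_{L^2(\mu)},$$
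*where $C$ depends only on $n,b,\beta,\delta,\delta'$.*

*Proof.* By mollification in $x$ we may assume that $w$ is smooth. We may also assume that it is real.

*The weight.* Let $\lambda=2\delta\tau/(3\pi)$. Define $\psi$ by $\psi(0)=0$ and $\psi'(y)=3\lambda\arctan(\lambda y)$. Then $|\psi'|\le\delta\tau$, $\psi''=3\lambda^2/(1+\lambda^2y^2)$, and
$$c(1+\tau|y|)e^{\delta'\tau|y|}\le e^\psi\le e^{\delta\tau|y|}. \tag{5.1}$$
With $z=\lambda y$,
$$(\Delta_b\psi)'=3\lambda^3\Big(\frac{-2z}{(1+z^2)^2}+\frac b{z^2}\Big(\frac z{1+z^2}-\arctan z\Big)\Big).$$
For $z\ge0$ we have $z/(1+z^2)\le\arctan z\le z$. Since $|b|<1$, it follows that
$$|(\Delta_b\psi)'|\le|\psi'|\psi''. \tag{5.2}$$

*The commutator identity.* Put
$$\Phi=\tau\varphi+\psi,\qquad v=e^\Phi w,\qquad Z=A\nabla\Phi,\qquad Q=Z\cdot\nabla\Phi.$$
Let $\varrho=2\beta|X|^{-\beta-2}$ and $g=\Delta_b\Phi+(2+\beta)\tau\varrho$. Since $P\psi=\Delta_b\psi$, we have $g-P\Phi=(2+\beta)\tau\varrho+O(\delta_*\tau)$. Hence
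$$e^\Phi Pw=P_1v+P_2v+O(\tau)v,\qquad P_1=P+Q,\quad P_2=-2Z\cdot\nabla-g.$$

We integrate by parts. No term arises at $y=0$, because $v$ and $\Phi$ are even in $y$ and $b>-1$. The result is
$$\begin{aligned}\langle P_1v,P_2v\rangle=\int\Big(&2\sum_{i,k}(A\nabla v)_i\,\partial_iZ_k\,\partial_kv-(Z\cdot\nabla A)\nabla v\cdot\nabla v+(Z\cdot\nabla Q)v^2\\&+(g-P\Phi)(A\nabla v\cdot\nabla v-Qv^2)+v\,A\nabla g\cdot\nabla v\Big)d\mu.\end{aligned}$$
Only first derivatives of $a$ occur.

*Positivity.* The Hessian of $\varphi$ has radial eigenvalue $(1+\beta)\varrho$ and tangential eigenvalue $-\varrho$. Also $Z=\tau\nabla\varphi+O(\delta_*\tau)$, and
$$Z\cdot\nabla Q=2\tau\nabla^2\varphi(Z,Z)+2\psi''\Phi_y^2+O(\delta_*\tau^3).$$
So the integrand is at least
$$\beta\varrho\big(\tau|\nabla v|^2+\tau^3|\nabla\varphi|^2v^2\big)+2\psi''(v_y^2+\Phi_y^2v^2)+(\Delta_b\psi)'vv_y-C(\delta_*\tau+1)(|\nabla v|^2+\tau^2v^2).$$

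Since $|\varphi_y|\le C|y|$ and $y^2\psi''\le3$, we have $2\psi''\Phi_y^2\ge\psi''\psi'^2-C\tau^2$. By (5.2), $|(\Delta_b\psi)'vv_y|\le\frac12\psi''(v_y^2+\psi'^2v^2)$. For small $\delta_*$ and large $\tau$ we conclude that
$$\langle P_1v,P_2v\rangle\ge c\tau^3\|v\|^2+\frac12\int\psi''(v_y^2+\psi'^2v^2)\,d\mu.$$

On $|y|\ge1/\lambda$ we have $\psi''\psi'^2\ge c\tau^4(1+\tau|y|)^{-2}$. The remaining strip is covered by the one-dimensional Poincaré inequality
$$\int_{|z|<2}v^2|z|^b\,dz\le C\int_{|z|<2}v_z^2|z|^b\,dz+C\int_{1<|z|<2}v^2\,dz.$$
Finally, $4\langle P_1v,P_2v\rangle\le2\|e^\Phi Pw\|^2+C\tau^2\|v\|^2$. Therefore
$$\tau^2\|(1+\tau|y|)^{-1}v\|\le C\|e^\Phi Pw\|,$$
and (5.1) finishes the proof. ∎

## 6. Proof of Theorem 1

Suppose that $M(r)=0$ for some $r$. In $\{y>0\}$, the function $W_m$ solves $\nabla\cdot y^{1-2\gamma}A\nabla W_m=0$, an elliptic equation with locally Lipschitz coefficients. It vanishes on an open set, so it vanishes identically by classical unique continuation [AKS, H]. Letting $y\to0$ gives $u=0$.

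We therefore assume that $M(r)>0$ for all $r$, and derive a contradiction.

**Step 1: choice of scale.** By Proposition 5, $M(r)\le C\exp(-r^{-3\beta})$ for some $\beta>0$. For large $\Lambda$, let $r$ maximise $M(r)\exp(\Lambda r^{-2\beta})$ on $(0,1/2]$, and put $\tau=\Lambda r^{-2\beta}$. Since $M>0$, we have $r\to0$ and $\tau\to\infty$ as $\Lambda\to\infty$. Moreover $1/r\le\tau^C$ and $M(r)\ge ce^{-\tau}$.

Replace $a$ by $a(r\,\cdot)$ and $u$ by $u(r\,\cdot)/M(r)$. Rescale $f,h,W_k$ accordingly, and keep the same notation. Norms change by factors between $\tau^{-C}$ and $\tau^C$, apart from the division by $M(r)$. Maximality therefore gives
$$M(1)\ge\tau^{-C},\qquad M(\rho)\le\tau^Ce^{\tau(1-\rho^{-2\beta})}\quad(\rho\le\tfrac1{2r}),\qquad\|u\|_2\le\tau^Ce^\tau. \tag{6.1}$$
The middle bound holds for $\|f\|_{L^p(B_\rho)}$ for all $\rho>0$, since before rescaling $\|f\|_p\le CM(1/2)$. Also $\|a-I\|_{W^{1,\infty}(B_8)}\le Cr\le\delta_*$.

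Put $\ell=1/\tau$ and $F=e^{\tau\varphi}|f|$. For $t\le2\ell^2$, a factor $e^{C\tau}$ can be absorbed into $e^{-c/t}$. So (2.3) and (3.1) hold on $B_{32}$ for these $t$, with uniform constants. Since $\varphi$ is bounded and Lipschitz,
$$e^{\tau\varphi}|\nabla^jh(t)|\le Ct^{-j/2}G_{\sqrt t}*F+Ce^{-c/t}\quad\text{on }B_{32},\ t\le2\ell^2. \tag{6.2}$$

We use the norm
$$\|g\|_{(p)}=\Big(\int_{\mathbb R^n}\Big(\frac1{|B_\ell|}\int_{B_\ell(x)}|g|^p\Big)^{2/p}dx\Big)^{1/2}.$$
Since $p\le2$, we have $c\|g\|_{L^p(B_2)}\le\|g\|_{(p)}\le\tau^C\|g\|_p$. In addition,
$$\|G_\ell*g\|_2\le C\|g\|_{(p)},\qquad\|G_\ell*g\|_{(p_*)}\le C\|g\|_2,\qquad\|I_{2\ell}^{2\gamma-j}g\|_{(p_*)}\le C\ell^{2\gamma-j}\|g\|_{(p)}. \tag{6.3}$$
To check these, scale to $\ell=1$ and split $\mathbb R^n$ into unit cubes. For neighbouring cubes use (2.4) or the boundedness of $G_1$. For distant cubes use the summable decay of the kernels.

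**Step 2: cutoff errors.** Let $4\eta=(1-2^{-\beta})^2$. For $\rho=|X|\notin(1/2,2)$,
$$\varphi+1-\rho^{-2\beta}\le-(\rho^{-\beta}-1)^2\le-4\eta. \tag{6.4}$$
Let $\Sigma=\{x:1/2<|x|<2\}$. Cut its complement into finitely many shells on which $\varphi$ oscillates little. Then (6.1) and (6.4) give
$$\|F\|_{L^p(\mathbb R^n\setminus\Sigma)}\le Ce^{-3\eta\tau}. \tag{6.5}$$

For fixed $\rho<\rho'\le16$ we have the local estimate
$$\|w\|_{H^1(\mathbb B_\rho,\mu)}\le C\|w\|_{L^1(\mathbb B_{\rho'},\mu)}+C\|Pw\|_{L^2(\mathbb B_{\rho'},\mu)}.$$
To obtain it, subtract the solution of the Dirichlet problem with right side $Pw$. Then apply Caccioppoli's inequality and local boundedness for the $A_2$ weight $|y|^b$ [FKS].

Apply this estimate to $W_k^\ell=W_k-\int_0^{\ell^2}t^kH\,dt$. By (3.1), (3.2) and induction on $k$,
$$\|W_k^\ell\|_{H^1(\mathbb B_\rho,\mu)}\le\tau^CM(\rho')+Ce^{-c\tau^2}.$$
Let $\zeta$ be a radial cutoff supported in $\{1/8<|X|<8\}$ and equal to $1$ on $\{1/4\le|X|\le4\}$. Using thin shells again, we obtain for the commutator
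$$\|e^{\tau\varphi}[P,\zeta]W_k^\ell\|_{L^2(\mu)}\le Ce^{-3\eta\tau}. \tag{6.6}$$

**Step 3: iterating the Carleman estimate.** Put $\mathcal F=\|F\|_{(p)}+e^{-\eta\tau}$, and fix slopes
$$\min(\delta_*,\eta/8)=\delta_{-1}>\delta_0>\dots>\delta_m=0.$$
We have $|\varphi(X)-\varphi(x)|\le C|y|$ and
$$\|e^{C\tau|y|}\omega(\ell^2,\cdot)\|_{L^2(|y|^bdy)}\le C\ell^{s-1}. \tag{6.7}$$
Together with (6.2) and (6.3), this gives
$$\|e^{\tau(\varphi+\delta_{-1}|y|)}\zeta H(\ell^2)\|_{L^2(\mu)}\le C\ell^{s-1}\mathcal F.$$
Apply Proposition 9 to $\zeta W_k^\ell$ with the slopes $\delta_k<\delta_{k-1}$. By (3.2), (6.6) and induction on $k$,
$$\|e^{\tau(\varphi+\delta_k|y|)}\zeta W_k^\ell\|_{L^2(\mu)}\le C\ell^{2k+1+s}\mathcal F\qquad(0\le k\le m). \tag{6.8}$$

**Step 4: returning to $u$.** Write
$$\Gamma(\gamma)u=\int_0^{2\ell^2}t^{\gamma-1}h(t)\,dt+e^{-\ell^2L}g,\qquad g=\int_{\ell^2}^\infty(t+\ell^2)^{\gamma-1}h(t)\,dt. \tag{6.9}$$
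Here $\|g\|_2\le C\|u\|_2$. Since $\int\omega(t,y)\omega(\ell^2,y)|y|^b\,dy=c_s(t+\ell^2)^{s-1}$,
$$g=c_s^{-1}\sum_k\binom mk\ell^{2(m-k)}\int\omega(\ell^2,y)W_k^\ell(\cdot,y)|y|^b\,dy.$$

Let $\Sigma'=\{1/3<|x|<3\}$. For $x\in\Sigma'$ and $|y|\le1$ we have $\zeta=1$, and we use (6.7), (6.8) and Cauchy–Schwarz. By (3.2) and (6.1), the region $|y|>1$ contributes $O(e^{-c\tau^2})$. Thus
$$\|e^{\tau\varphi}g\|_{L^2(\Sigma')}\le C\ell^{2\gamma}\mathcal F.$$

By (6.9), (6.2) and (2.3), on $\Sigma$ we have
$$e^{\tau\varphi}|\nabla^ju|\le CI_{2\ell}^{2\gamma-j}F+C\ell^{-j}G_\ell*(1_{\Sigma'}e^{\tau\varphi}|g|)+Ce^{-c\tau^2}.$$
So (6.3) yields the full elliptic gain
$$\|1_\Sigma e^{\tau\varphi}\nabla^ju\|_{(p_*)}\le C\ell^{2\gamma-j}\mathcal F. \tag{6.10}$$

**Step 5: absorption.** After rescaling, each coefficient in (2.1) has $L^q(\Sigma)$ norm at most $C\|U\|_{L^q(B_{2r})}$. Apply Hölder's inequality on balls of radius $\ell$, and then (6.10) and (2.2):
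$$\|1_\Sigma F\|_{(p)}\le C\sum\ell^\nu\|U\|_{L^q(B_{2r})}\,\mathcal F=o(1)\mathcal F.$$
With (6.5), this gives $\mathcal F\le Ce^{-\eta\tau}$, and hence $\|F\|_p\le Ce^{-\eta\tau}$.

Since $\varphi\ge0$ on $\mathbb B_1$, the following quantities are all $O(e^{-c\tau})$:

- $\|f\|_{L^p(B_1)}$;
- $\|W_k^\ell\|_{L^1(\mathbb B_1\setminus\mathbb B_{1/2},\mu)}$, by (6.8);
- $\|W_k-W_k^\ell\|_{L^1(\mathbb B_1,\mu)}$, by (6.2);
- $M(1/2)$, by (6.1).

Hence $M(1)\le Ce^{-c\tau}$. For large $\Lambda$ this contradicts $M(1)\ge\tau^{-C}$. Theorem 1 is proved. ∎

## 7. The inverse problem and sharpness

**Proof of Corollary 2.** Theorem 1 with zero potential, applied to $u-u'$ on the given open set, shows that $u=u'$ in $\mathbb R^n$. The function $L^\gamma u|_\Omega$ is determined by $u$, because it is the local limit of $h(t)$ as $t\to0$. Therefore $(V-V')u=0$ in $\Omega$.

By Sobolev embedding, $u$ satisfies (A) if $2\gamma<n$, and (B) otherwise. Since $u\not\equiv0$, Theorem 1 shows that $u\ne0$ a.e. in $\Omega$. Hence $V=V'$. ∎

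**The exponents are sharp.** Put $t=\log|x|$ and
$$u=e^{-2\pi i\gamma}e^{-(t+i\pi)^2/4}-e^{-t^2/4}=\frac1{i\sqrt\pi}\int_{\operatorname{Re}w=0}|x|^we^{w^2}\big(e^{i\pi(w-2\gamma)}-1\big)\,dw.$$
This is a Schwartz function, flat at $0$. Its first summand has $e^{\pi^2/4}$ times the modulus of the second. It follows that $|\nabla^ju|\ge c(|t|/|x|)^je^{-t^2/4}$ near $0$.

By (4.8), applying $(-\Delta)^\gamma$ multiplies the integrand by $|x|^{-2\gamma}/\mathfrak m_\gamma(w,0)$. In $\operatorname{Re}w\ge0$ this factor has poles only at $w=2\gamma,2\gamma+2,\dots$, and these are cancelled by $e^{i\pi(w-2\gamma)}-1$. Move the contour to $\operatorname{Re}w=|t|/2+O(1)$, midway between two of these points. There $|1/\mathfrak m_\gamma|\le C|w|^{2\gamma}$. Hence, near $0$ and for every $j<2\gamma$,
$$|(-\Delta)^\gamma u|\le C\Big(\frac{|\log|x||}{|x|}\Big)^{2\gamma-j}|\nabla^ju|.$$
The coefficient lies in $L^q_{\rm loc}$ for every $q<n/(2\gamma-j)$, and it exceeds the Hardy bound only by a power of the logarithm.

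**Hölder coefficients are not enough.** For $n\ge3$, Filonov [Fi] constructed a uniformly elliptic $a\in\bigcap_{\alpha<1}C^\alpha$ and a nonzero $u\in C_c^\infty(\mathbb R^n)$ with $Lu=\lambda u$. Then $L^\gamma u=\lambda^\gamma u$. So Theorem 1 fails for Hölder coefficients, even with a constant potential.
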